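# An Unbounded Number of Peaks Induced by Weak Lévy Noise in a Bistable Duffing System

Claude

*Autonomous unpublished manuscript*

***Abstract:***

This paper studies analytically the phase transitions of an inertial bistable Duffing system driven by stable Lévy noise. Simulations have divided its parameter space into a unimodal and a bimodal phase. We prove that sufficiently weak noise belongs to neither. For every stability index $0<\alpha<2$, every skewness and every damping $0<\gamma<2\sqrt2$, the stationary position density has at least $c\ln(1/D)$ peaks when the noise intensity $D$ is small. Gaussian noise always gives exactly two. The additional peaks lie at the turning points of the noiseless trajectory falling from the top of the barrier, so their limiting positions do not depend on the noise parameters. Their shape is obtained in closed form, and it changes from a finite cusp to an infinite spike at $\gamma=1/\sqrt2$. The proof rests on a first-order expansion of the stationary distribution with a polynomial error bound.

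**Key words:** Lévy noise, bistable Duffing system, stationary probability density, phase transition, multimodality, unstable manifold.

**PACS numbers**: 05.40.Fb, 05.10.Gg, 02.50.Ey, 05.45.-a

## I. Introduction

Noise can change the shape of the stationary density of a nonlinear system. A change in the number of its peaks is called a noise-induced phase transition, or P-bifurcation. For a damped particle under additive Gaussian white noise, the peaks are exactly the minima of the potential. Under Lévy noise there is no Gibbs formula, and the number of peaks is a nontrivial question.

Xu, Li and Feng [1] simulated the inertial bistable Duffing system at damping $0.75$. They obtained bifurcation diagrams with a unimodal and a bimodal region, the latter growing as the noise weakens. Chechkin et al. [2] showed that an overdamped quartic well can give two peaks. Sliusarenko et al. [3] solved the overdamped double well for Cauchy noise, and three peaks were reported for steep double wells in [4]. Capała and Dybiec [5,6] produced further peaks numerically by tuning the potential, and for inertial single wells they associated multimodality with strong damping.

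The closest effect was found by Ichiki, Tadokoro and Dykman [7]. They showed that an underdamped oscillator under shot noise has power-law peaks in geometric progression, and the idea that turning points produce such peaks is theirs. In that model pulses of a fixed size single out one trajectory. Stable noise has a smooth, scale-free jump law and provides no such selection.

Rigorous work has addressed other questions. Bao and Wang [8] and Batisse et al. [9] studied ergodicity. Imkeller and Pavlyukevich [10] and Högele and Pavlyukevich [11] proved that weak heavy-tailed noise reduces the motion to a Markov chain between attractors, with rates given by a single large jump; a Duffing example is included in [11]. Related large deviation results are given in [12,13]. We use the same single-jump principle, but these results do not determine the local shape of the stationary density.

The aim of this paper is to show that the ordinary quartic double well gives an unbounded number of peaks as the Lévy noise weakens. To our knowledge this has been neither proved nor predicted before. The cause is the saddle. It contracts more strongly than it expands, so it focuses a smooth flux of trajectories onto its unstable manifold. Each turning point of this manifold then gives a peak of the position density. Power laws in the passage past a noisy saddle are classical [14]. Here they are combined with an error bound for the stationary distribution that resolves a number of turning points of order $\ln(1/D)$.

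Section II describes the model and its noiseless flow. Section III derives the weak-noise expansion (Theorem 1). Section IV gives the shape of the peaks (Theorem 2) and the main result on their number (Theorem 3). Section V concludes.

## II. The Duffing system and its Lévy noise

We consider

$$dx=y\,dt,\qquad dy=F(x,y)\,dt+d\zeta(t),\qquad F=-\gamma y-V'(x),\qquad V=\tfrac14(x^2-1)^2, \tag{1}$$

with $\gamma>0$. The stable process $\zeta$ has index $\alpha\in(0,2)$, skewness $\beta\in[-1,1]$ and intensity $D$:

$$\mathbb E e^{ik\zeta(t)}=\exp\left[-tD|k|^\alpha\left(1-i\beta\,\mathrm{sgn}(k)\tan\tfrac{\pi\alpha}2\right)\right].$$

For $\alpha=1$ the tangent is replaced by $-\frac2\pi\ln|k|$. Put $z=(x,y)$ and $b=(y,F)$. The generator is $\mathcal L=b\cdot\nabla+DA$, where

$$Ag=a_0\partial_yg+\int\left[g(x,y+w)-g(x,y)-w\mathbf 1_{|w|\le1}\partial_yg\right]n(w)\,dw, \tag{2}$$

$$n(w)=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi}\,\frac{1+\beta\,\mathrm{sgn}\,w}{|w|^{1+\alpha}},$$

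and $a_0$ depends only on $\alpha,\beta$. In particular $\|Ag\|_{C^1}\le C\|g\|_{C^3}$.

Throughout, $\alpha,\beta,\gamma$ are fixed and $0<D\le1/2$. Positive constants $c,C$ depend only on $\alpha,\beta,\gamma$ and may change between lines. We write $f\asymp g$ for $cg\le f\le Cg$. We fix a smooth even cutoff $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

Let $\varphi_t$ be the flow of $b$. Its Jacobian determinant is $e^{-\gamma t}$. The energy $H=y^2/2+V$ satisfies $\dot H=-\gamma y^2$, so the flow exists for all times and every bounded half-orbit converges to an equilibrium. The sinks $e_\pm=(\pm1,0)$ have basins $\Omega_\pm$. The origin is a saddle with eigenvalues $\lambda$ and $-1/\lambda$, where

$$\lambda=\frac{\sqrt{\gamma^2+4}-\gamma}{2},\qquad \nu:=\lambda^2=1-\gamma\lambda\in(0,1). \tag{3}$$

Note that $\nu\le1/2$ exactly when $\gamma\ge1/\sqrt2$.

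The two unstable branches of the saddle lie in the two components of $\{H<1/4\}$ and converge to $e_\pm$. With the equilibria they form a compact invariant set $\mathcal A$. Every point outside $\mathcal A$ has an unbounded backward orbit. This includes the two stable branches, on which $H>1/4$.

Lévy jumps reach arbitrarily high energies, so we first control the flow there.

**Lemma 1.** *There are a smooth function $R\ge1$, with $R\asymp1+|x|+|y|^{1/2}$, and a constant $R_0$ such that the following hold for $t\ge0$.*

*(a) $b\cdot\nabla R=-\gamma R/3+O(1)$. Hence $R(\varphi_tz)\le CR(z)$ and $R(\varphi_{-t}z)\le Ce^{\gamma t/3}R(z)$. If $R(z)\ge R_0$, then $R(\varphi_{-t}z)$ is increasing and $\asymp e^{\gamma t/3}R(z)$.*

*(b) In $\{R\ge R_0\}$ orbits turn around the origin at a rate $\asymp R$. In each turn they cross each of the four half-lines $\{x=\pm1,\ y>0\}$, $\{x=\pm1,\ y<0\}$ once.*

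*(c) The derivatives of $\varphi_t$ at $z$ of order at most three are bounded by $C(e^tR(z))^C$.*

*Proof.* Take $R^4=y^2/2+x^4/4+\gamma xy/3+C_0$ with $C_0$ large. Direct calculation gives $b\cdot\nabla R^4=-\frac{4\gamma}{3}R^4+O(R^3)$, which yields (a).

Let $v=(x,2y)$. For large $R$,

$$\det(b,v)=2y^2+x^4-x^2+\gamma xy\asymp R^4 .$$

In the coordinates $(x,y)=(\rho\cos\vartheta,\rho^2\sin\vartheta)$ we have $-\dot\vartheta=\det(b,v)/[\rho^3(1+\sin^2\vartheta)]\asymp R$. Since $x$ is monotone between crossings of the $x$-axis, (b) follows.

The Lie bracket is $[b,v]=(-y,\,x+x^3)$, that is,

$$[b,v]=\frac{-(2y^2+x^2+x^4)\,b+y(2x-\gamma y)\,v}{\det(b,v)} .$$

Both coefficients are bounded for large $R$. Choose a Riemannian metric in which $(b,v)$ is orthonormal outside a compact set. Its Lie derivative along $b$ is bounded, so the differential of $\varphi_t$ has norm at most $e^{Ct}$ in this metric. The metric is comparable to the Euclidean one up to powers of $R$, which proves (c) for the first derivative. Higher derivatives solve the same linear variational equation, with forcing polynomial in $\varphi_t$ and its lower derivatives. Variation of constants completes the proof. ∎

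Near the saddle we straighten the invariant manifolds. Since $b$ is odd, there are smooth odd coordinates $u=y+x/\lambda+O(|z|^2)$ and $s=y-\lambda x+O(|z|^2)$ in which

$$\dot u=(\lambda+E_1)u,\qquad \dot s=-(1/\lambda+E_2)s. \tag{4}$$

Here $E_1,E_2$ are smooth, vanish at the origin and are invariant under $z\mapsto-z$. Put

$$\mathcal B=\{|u|,|s|\le2d\},\qquad \mathcal B_\eta=\{|u|\le d,\ |s|\le\eta\}\quad(0<\eta\le d).$$

We fix $d\le1/2$ so small that $|E_i|\le\lambda/2$ and $|x|<1/2$ on $\mathcal B$, and $\mathcal A\cap\mathcal B=\{s=0\}\cap\mathcal B$. The last requirement can be met because $H\le 1/4-c$ on the part of $\mathcal A$ outside the local unstable manifold.

Call a point $z$ *$M$-escaping* if $R(\varphi_{-t}z)\ge e^{\gamma t/3}/M$ for all $t\ge0$. Such points form a closed set disjoint from $\mathcal A$.

**Lemma 2.** *Points of $\mathcal B$ with $|s|\ge\eta$ are $\eta^{-C}$-escaping. For each $M\ge2$ there is $T_M\le C\ln M$ such that, if $z$ is at distance at least $1/M$ from $e_\pm$, then $\varphi_{-T_M}z$ lies in $\mathcal B_\eta$ or is $\eta^{-C}$-escaping.*

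*Proof.* Backward orbits from a compact set disjoint from $\mathcal A$ reach $\{R\ge R_0\}$ in bounded time. This applies to $\mathcal B\cap\{|s|\ge d\}$. By (4), a point of $\mathcal B$ with $|s|\ge\eta$ reaches that set in backward time at most $C\ln(1/\eta)$. Lemma 1(a) gives the first claim.

Take small open forward-invariant ellipses around $e_\pm$. The backward orbit of $z$ leaves them for good within time $C\ln M$. Removing these ellipses and the interior of $\mathcal B_d$ from $\{R\le R_0\}$ leaves a compact set without equilibria. Orbit segments in this set have bounded duration, since otherwise it would contain a half-orbit. Thus by a time $T_M\le C\ln M$ the backward orbit has visited $\mathcal B_d$ or $\{R\ge R_0\}$. It can leave $\mathcal B_d$ only through $|s|=d$, and the second claim follows from the first. ∎

## III. The stationary distribution under weak Lévy noise

We first construct the limit of the stationary distribution divided by $D$. Define

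$$q_\pm=\int\mathbf 1\{(\pm1,w)\in\Omega_\mp\}\,n(w)\,dw,\qquad m_\pm=\frac{q_\mp}{q_++q_-}. \tag{5}$$

These are single-jump transition rates of the kind found in [10,11], and the corresponding weights of the wells. The rates are finite. They are also positive, even for $|\beta|=1$. Indeed, by Lemma 1(b) the stable branches cross all four half-lines. Orbits on the two sides of such a crossing enter $\mathcal B$ with opposite signs of $u$ and end in different wells.

Let $Q$ be the occupation measure of the flow after one jump from a sink:

$$Q(f)=\sum_\pm m_\pm\int n(w)\int_0^\infty f(\varphi_t(\pm1,w))\,dt\,dw. \tag{6}$$

Splitting the time integral gives

$$Q(f)-Q(f\circ\varphi_T)=\sum_\pm m_\pm\int_0^T\!\!\int f(\varphi_t(\pm1,w))\,n(w)\,dw\,dt. \tag{7}$$

The map $(t,w)\mapsto\varphi_t(\pm1,w)$ has Jacobian $|w|e^{-\gamma t}$. By the area formula, away from $e_\pm$ the measure $Q$ has the density

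$$P(z)=\sum_\pm\ \sum_{t>0:\ \varphi_{-t}z=(\pm1,w)}m_\pm\,e^{\gamma t}\,\frac{n(w)}{|w|}. \tag{8}$$

In particular, $P(\varphi_tz)=e^{\gamma t}P(z)$ along orbit segments that avoid the lines $x=\pm1$.

Let $z_+(t)$ be the stable branch that approaches the saddle from $x>0$, and let $z_-(t)=-z_+(t)$. The quantities

$$J_\pm=e^{-\gamma t}P(z_\pm(t))\qquad(t\text{ large}) \tag{9}$$

do not depend on $t$. They measure the flux arriving at the saddle from the right and from the left. For $\beta=0$, symmetry gives $J_+=J_-$. Since $s>0$ on $z_-$ near the saddle, we put $J(s)=J_-$ for $s>0$ and $J(s)=J_+$ for $s<0$.

**Lemma 3.** *(a) $P$ is continuous and positive outside $\mathcal A\cup\{x=\pm1\}$. In particular $0<J_\pm<\infty$.*

*(b) $P\le C|s|^{\nu-1}$ on $\mathcal B$. On the section $u=d$, there is a constant $\hat a>0$ such that*

$$P=(\hat a+o(1))\,J(s)|s|^{\nu-1}\qquad(s\to0). \tag{10}$$

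*(c) $Q(R\ge L)\le CL^{-2\alpha}$ for $L\ge R_0$, and $Q\{\mathrm{dist}(z,\{e_\pm\})\ge1/M\}\le M^C$ for $M\ge2$.*

*The upper bounds hold uniformly if $(m_+,m_-)$ is replaced by any probability vector.*

*Proof.* Let $R(z)\ge R_0$ and $\bar R_j=e^{\gamma j/3}R(z)$. By Lemma 1, at most $C\bar R_j$ terms of (8) have $t\in[j,j+1]$. For these, $|w|\asymp\bar R_j^2$ and $e^{\gamma t}\asymp(\bar R_j/R(z))^3$. Therefore

$$P(z)\le CR(z)^{-3}\sum_{j\ge0}\bar R_j^{-2\alpha}\le CR(z)^{-3-2\alpha}.$$

The set $\{R\le L\}$ has area $O(L^3)$, so the first bound in (c) follows.

Outside $\mathcal A$, backward orbits reach $\{R>R_0\}$ in locally bounded time, and they cross $x=\pm1$ transversally. Hence (8) converges locally uniformly there, $P$ is locally bounded, and $P$ is continuous off the two lines. Each of these orbits crosses all four half-lines, so $P>0$. This proves (a).

For (b), consider an orbit that passes from $|s|=s_0$ to a point with coordinate $s$ in time $T$, inside $\mathcal B$. By (4),

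$$\ln\frac{s_0}{|s|}=\frac T\lambda+\int_0^TE_2\,dt,\qquad |E_2|\le C\left(e^{-\lambda t/2}+e^{-\lambda(T-t)/2}\right).$$

Using $\gamma\lambda=1-\nu$, we see that $P$ is multiplied during the passage by

$$e^{\gamma T}=\left(\frac{|s|}{s_0}\right)^{\nu-1}\exp\left[-(1-\nu)\int_0^TE_2\,dt\right].$$

Taking $s_0=2d$ gives the upper bound. Now take $s_0=d$, let the endpoint be $(u,s)=(d,s)$, and let $s\to0^\pm$. The starting point tends to $(0,\pm d)$, where $P=e^{\gamma t_0}J_\mp$ with the same $t_0$ for both signs. Split the integral of $E_2$ at $T/2$. By dominated convergence it tends to the sum of the integrals along the stable half-orbit from $(0,\pm d)$ and the unstable half-orbit ending at $(d,0)$. This limit is independent of the sign because $E_2$ is even. This proves (10).

Finally, apply (7) with $T=T_M$ to the indicator of the second set in (c). By stability of the sinks only $|w|\ge c/M$ contributes, so the right side is at most $CT_MM^\alpha$. By Lemma 2 with $\eta=d$, the function $f\circ\varphi_T$ is supported in the union of $\mathcal B_d$ and a fixed closed set disjoint from $\mathcal A$. This union has finite $Q$-measure by the bounds above. ∎

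We turn to the random system. All statements below hold for every stationary distribution $\mu$ of (1), so uniqueness is not needed. Stationarity gives

$$\mu(b\cdot\nabla g)=-D\,\mu(Ag),\qquad g\in C_c^\infty(\mathbb R^2). \tag{11}$$

Write $m_+^D=\mu(x>0)$ and $m_-^D=1-m_+^D$.

**Lemma 4.** *System (1) is nonexplosive and has a stationary distribution. Every stationary distribution has an absolutely continuous position marginal and satisfies:*

*(a) $\mu(R\ge L)\le CDL^{-\alpha}$ for $L\ge2R_0$.*

*(b) If $g\in C_c^\infty(\{|x|<1/2\})$ and $0\le g\le1$, then $\mu(g)\le CD^2+C\ln(1/D)\,\mu((\mathcal Lg)^+)$.*

*(c) If $G$ is bounded by $1$ and $1$-Lipschitz, then $|\mu(G)-\sum_\pm m_\pm^DG(e_\pm)|\le C\sqrt D$.*

*Proof.* Let $W$ be a smooth nondecreasing function of $R$, equal to $0$ for $R\le R_0$ and to $R^\alpha$ for $R\ge2R_0$. The first two $y$-derivatives of $R^2$ are bounded. So are those of $W$, and $|W(x,y+w)-W(x,y)|\le C|w|^{\alpha/2}$. Hence $|AW|\le C$ and

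$$\mathcal LW\le-f_0+CD,\qquad f_0=cR^\alpha\mathbf 1_{R\ge2R_0}.$$

Itô's formula and stopping give nonexplosion and $t^{-1}\int_0^t\mathbb E_zf_0(z(t'))\,dt'\le W(z)/t+CD$. The Krylov–Bogoliubov argument gives existence. Now replace $f_0$ by $\min(f_0,K)$, integrate against any stationary $\mu$, and let $t\to\infty$ and then $K\to\infty$. This yields $\mu(f_0)\le CD$ and proves (a).

For absolute continuity, vary the size $w$ of a jump at time $t<1$ while keeping the rest of the noise fixed. Then $x(1)$ is smooth in $w$, and $\partial_wx(1)=\Delta(1)$, where

$$\ddot\Delta+\gamma\dot\Delta=(1-3x^2)\Delta,\qquad\Delta(t)=0,\quad\dot\Delta(t)=1.$$

This derivative is positive when $t$ is close enough to $1$, and jumps accumulate at $1$ almost surely. We use the Mecke formula [15]: a Poisson process $\mathcal N$ of intensity $\Lambda$ satisfies $\mathbb E\sum_{\xi\in\mathcal N}f(\xi,\mathcal N)=\int\mathbb Ef(\xi,\mathcal N+\delta_\xi)\,\Lambda(d\xi)$ for $f\ge0$. Let $Z$ be a Borel null set. The sizes $w$ with $x(1)\in Z$ and $\partial_wx(1)\ne0$ form a null set, so the expected number of jumps with these two properties is zero. Therefore $\mathbb P(x(1)\in Z)=0$.

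For (b), let $\tau$ be the first time that $|x|\ge1/2$. Jumps with $|w|>\ell:=D^{2/\alpha}$ occur at rate $c/D$. The first of them has a time $t_*$ and a size $w$ with density at most $C/\ell$. This size is independent of $t_*$, of the initial state and of the remaining noise. Condition on everything but $w$, and suppose $t_*\le1$ and $T\ge2$.

If two sizes $w_1>w_2$ both give $\tau>T$, the difference $\Delta$ of the two positions satisfies on $[t_*,T]$

$$\ddot\Delta+\gamma\dot\Delta=k(t)\Delta,\qquad k(t)\ge\tfrac14,\qquad\Delta(t_*)=0,\quad\dot\Delta(t_*)=w_1-w_2,$$

because $-V''\ge1/4$ on $[-1/2,1/2]$. Comparison with $k\equiv1/4$ gives $1\ge\Delta(T)\ge c(w_1-w_2)e^{cT}$. So the sizes with $\tau>T$ form a set of diameter at most $Ce^{-cT}$, and

$$\mathbb P(\tau>T)\le e^{-c/D}+Ce^{-cT}/\ell\le CD^2$$

for a suitable $T\le C\ln(1/D)$. Start the process from $\mu$. Since $g(z(\tau))=0$, Dynkin's formula gives $\mu(g)\le\mathbb P(\tau>T)+T\mu((\mathcal Lg)^-)$. By (11), $\mu((\mathcal Lg)^-)=\mu((\mathcal Lg)^+)$. This proves (b).

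For (c), a small fixed $\delta>0$ gives

$$b\cdot\nabla(H+\delta yV')=-\gamma y^2+\delta\left(y^2V''-V'^2-\gamma yV'\right)\le-c\,(y^2+V'^2)$$

on $\{R\le2R_0\}$. Cut the function $H+\delta yV'$ off outside this set and apply (11) and (a). We obtain

$$\int\min\left\{1,\mathrm{dist}(z,\{0,e_+,e_-\})^2\right\}d\mu\le CD. \tag{12}$$

For $g=\chi(u/d)\chi(s/d)$, the function $b\cdot\nabla g$ vanishes near the equilibria. Thus $\mu(|\mathcal Lg|)\le CD$ by (12), and (b) gives $\mu(\mathcal B_d)\le CD\ln(1/D)$. Together with (12) and the Cauchy–Schwarz inequality, this shows $\int\min\{1,\mathrm{dist}(z,\{e_\pm\})\}\,d\mu\le C\sqrt D$. Part (c) follows. ∎

The next theorem allows the test function to vary on a scale that is a small power of $D$.

**Theorem 1.** *Let $\gamma>0$, $0<\alpha<2$ and $|\beta|\le1$. There are $\kappa,C>0$ with the following property. If $M\ge2$ and $f$ is smooth, satisfies $\|f\|_{C^3}\le M$ and vanishes within distance $1/M$ of $e_\pm$, then*

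$$\left|D^{-1}\mu(f)-Q(f)\right|\le M^CD^\kappa. \tag{13}$$

*Proof.* Let $\mathcal F_M$ consist of those $f$ in the statement that are supported in $\{R\le M\}$. Let $Q^D$ be the measure (6) with weights $m_\pm^D$, and put $\mathcal E=\mu/D-Q^D$.

*Step 1: the error is almost invariant under the flow.* For $f\in\mathcal F_M$, Lemma 1 and stability of the sinks give $f\circ\varphi_t\in\mathcal F_{(Me^t)^C}$. Since $f\circ\varphi_t$ vanishes near $e_\pm$, the inner integral in (7) equals $A(f\circ\varphi_t)(e_\pm)$. Also $\partial_t(f\circ\varphi_t)=b\cdot\nabla(f\circ\varphi_t)$. Thus (7) and (11) give

$$\mathcal E(f)-\mathcal E(f\circ\varphi_T)=\int_0^T\Big[\mu(A(f\circ\varphi_t))-\sum_\pm m_\pm^DA(f\circ\varphi_t)(e_\pm)\Big]dt .$$

By Lemma 4(c),

$$|\mathcal E(f)-\mathcal E(f\circ\varphi_T)|\le(Me^T)^C\sqrt D. \tag{14}$$

*Step 2: escaping supports.* Suppose that all points in the support of $f\in\mathcal F_M$ are $M$-escaping. Given $L\ge1$, choose $e^{\gamma T/3}=2R_0ML$. Then $f\circ\varphi_T$ is supported in $\{R\ge2R_0L\}$. Lemmas 3(c) and 4(a) and (14) give $|\mathcal E(f)|\le(ML)^C\sqrt D+CML^{-\alpha}$. Taking for $L$ a small negative power of $D$, we get

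$$|\mathcal E(f)|\le M^CD^{\kappa_1}\qquad\text{for some }\kappa_1\in(0,1/2). \tag{15}$$

*Step 3: a thin box at the saddle.* Let $g=\chi(u/d)\chi(s/\eta)$. By (4), differentiating the first factor along $b$ gives a nonpositive term. Hence

$$(b\cdot\nabla g)^+\le f_\eta:=\chi(u/d)\,\chi'(s/\eta)\,\dot s/\eta .$$

The function $f_\eta$ satisfies $0\le f_\eta\le C$ and is supported in $\mathcal B\cap\{\eta\le|s|\le2\eta\}$. Lemmas 2 and 3(b) and (15) give $\mu(f_\eta)/D\le C\eta^\nu+\eta^{-C}D^{\kappa_1}$.

Moreover $Ag(e_\pm)=0$, since $g$ vanishes near the lines $x=\pm1$. So Lemma 4(c) gives $\mu(|Ag|)\le C\eta^{-3}\sqrt D$. By Lemmas 4(b) and 3(b),

$$\mu(g)/D+Q^D(g)\le C\ln(1/D)\left(\eta^\nu+\eta^{-C}D^{\kappa_1}\right). \tag{16}$$

*Step 4: general $f\in\mathcal F_M$.* Put $\tilde f=f\circ\varphi_{T_M}$ and write $\tilde f=g\tilde f+(1-g)\tilde f$. The first term is bounded by $Mg$. By Lemma 2, the second has $\eta^{-C}$-escaping support. From (14)–(16),

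$$|\mathcal E(f)|\le M^C\ln(1/D)\left(\eta^\nu+\eta^{-C}D^{\kappa_1}\right).$$

Taking $\eta=dD^c$ with $c$ small gives $|\mathcal E(f)|\le M^CD^{\kappa_2}$ for some $\kappa_2\in(0,1/2)$.

*Step 5: the weights.* Fix $g_0\in C_c^\infty$ equal to $1$ near $e_+$ and to $0$ near $e_-$. The stable branches meet the lines $x=\pm1$ in a countable set, so (6) gives

$$Q^D(b\cdot\nabla g_0)=\sum_\pm m_\pm^D\int\left[\mathbf 1_{\Omega_+}(\pm1,w)-g_0(\pm1,w)\right]n(w)\,dw .$$

Consequently

$$Q^D(b\cdot\nabla g_0)+\sum_\pm m_\pm^DAg_0(e_\pm)=m_-^Dq_--m_+^Dq_+ .$$

The left side is $O(D^{\kappa_2})$ by (11), Step 4 and Lemma 4(c). Hence $m_\pm^D=m_\pm+O(D^{\kappa_2})$. By Lemma 3(c) we may replace $Q^D$ by $Q$ in Step 4.

To remove the support restriction, multiply $f$ by $\chi(|z|/L)$ with $L$ large. Lemmas 3(c) and 4(a) bound the discarded part by $CML^{-\alpha/2}$, and the rest has error at most $(ML)^CD^{\kappa_2}$. Taking $L=CD^{-c}$ with $c$ small proves (13). ∎

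## IV. The phase transitions induced by weak Lévy noise

From now on $0<\gamma<2\sqrt2$, so that $e_\pm$ are foci. Let $p_D$ be the stationary position density.

The right unstable branch spirals into $e_+$. Let $x_1,x_2,\dots\in(0,\sqrt2)$ be its successive turning points. They lie alternately above and below $1$, and we write

$$x_k=1+\iota_kr_k,\qquad\iota_k=(-1)^{k-1},\qquad0<r_k<1 .$$

These points depend only on $\gamma$. We shall see that

$$r_k\asymp\varrho^k,\qquad r_{k+1}/r_k\to\varrho:=\exp\left(-\pi\gamma/\sqrt{8-\gamma^2}\right). \tag{17}$$

For $\nu\ne1/2$ define

$$S(\xi)=\frac{\Gamma(\nu)\Gamma(\frac12-\nu)}{\sqrt\pi}\,|\xi|^{\nu-1/2}\times\begin{cases}J_-\sin\pi\nu,&\xi>0,\\ J_-+J_+\cos\pi\nu,&\xi<0.\end{cases} \tag{18}$$

For $\nu=1/2$ define $S(\xi)=-J_-\ln|\xi|+\pi J_+\mathbf 1_{\xi<0}$. Up to an additive constant, $S$ is the local shape of $p_D$ at every turning point.

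**Theorem 2.** *There are $\theta\in(0,1)$ and numbers $a_k\asymp1$, $k\geq1$, such that for every $\psi\in C_c^\infty(\mathbb R)$ with $\int\psi=0$,*

$$\int\psi\Big(\iota_k\frac{x-x_k}{h}\Big)p_D(x)\,dx=D\,a_k\Big(\frac h{r_k}\Big)^{\nu+1/2}\left[\int\psi S\,d\xi+o(1)\right] \tag{19}$$

*as $h\to0$, uniformly over $D\le h^{1/\theta}$ and over all $k$ with $r_k\ge h^\theta$.*

*Proof.* We evaluate the integral against $Q$ and then use Theorem 1. In this proof multiplicative constants may depend on $\psi$, but exponents do not.

*Step 1: the density along the axis.* For $a\in(0,\sqrt2)\setminus\{1\}$, the orbit from $(a,0)$ spirals into $e_+$. Let $(\Pi(a),0)$ be its next turning point, $T(a)$ the time taken to reach it, and $w(a)$ the velocity at the intermediate crossing of $x=1$. These functions are smooth by transversality.

They extend smoothly to $a=1$. Indeed, in polar coordinates around $e_+$ with signed radius, the system is smooth and

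$$-\dot\vartheta=x(x+1)\cos^2\vartheta+\gamma\sin\vartheta\cos\vartheta+\sin^2\vartheta .$$

This is positive near $x=1$ because $\gamma^2<8$. The linearized system gives

$$\Pi(1)=1,\quad\Pi'(1)=-\varrho,\quad e^{\gamma T(1)}=\varrho^{-2},\quad w(1)=0,\quad w'(1)\ne0 .$$

The derivative $\Pi'$ never vanishes, so it is negative.

Let $I\subset(1,\sqrt2)$ be a small compact interval around $x_1$. On $I$ the iterates $\Pi^j$ converge to $1$ uniformly and geometrically. Taking products along the iterates shows that

$$|\Pi^j(a)-1|\asymp\varrho^j,$$

and that both $(\Pi^j)'(a)/(-\varrho)^j$ and $\varrho^{2j}\exp[\gamma\sum_{i<j}T(\Pi^ia)]$ converge uniformly on $I$ to positive continuous functions. In particular (17) holds.

The flow maps the section $u=d$ near $s=0$ diffeomorphically onto the axis near $x_1$. The side $s>0$ lies to the left of the direction of motion, so it is mapped to $a>x_1$. The single crossing of $x=1$ on the way adds a bounded term to $P$. Hence (10) gives

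$$P(a,0)=(c+o(1))\,J(a-x_1)\,|a-x_1|^{\nu-1}\qquad(a\to x_1).$$

By (8), on compact subsets of $(0,\sqrt2)$,

$$P(\Pi a,0)=e^{\gamma T(a)}P(a,0)+O(|a-1|^{-2-\alpha}).$$

Iterate this $k-1$ times from $a\in I$. The added terms total $O\big(\sum_{j<k}\varrho^{-2(k-j)}\varrho^{-(2+\alpha)j}\big)=O(r_k^{-2-\alpha})$. So for a small fixed $\sigma_0$ and $0<|\sigma|\le\sigma_0$,

$$P_k(\sigma):=r_k^2\,P(x_k+\iota_kr_k\sigma,0)=(\hat a_k+o(1))\,J(\sigma)|\sigma|^{\nu-1}+O(r_k^{-\alpha}). \tag{20}$$

Here $\hat a_k\asymp1$, and the term $o(1)$ is bounded and tends to zero with $\sigma$, uniformly in $k$.

*Step 2: small velocities.* Put $X=\iota_k(x-x_k)/r_k$, $Y=\iota_ky/r_k$ and $\varepsilon=h/r_k$. The flow becomes

$$\dot X=Y,\qquad\dot Y=-G_k(X)-\gamma Y,\qquad G_k(X)=(1+X)\,x(x+1).$$

Near $X=0$ we have $G_k\asymp1$, with all derivatives bounded uniformly in $k$. Fix a small $Y_0$ and split $\psi(X/\varepsilon)=f_{\rm in}+f_{\rm out}$, where $f_{\rm in}=\psi(X/\varepsilon)\chi(Y/Y_0)$.

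For small $\varepsilon$, the support of $f_{\rm in}$ lies in a fixed flow box that avoids $x=\pm1$. We use as coordinates the point $(\sigma,0)$ at which an orbit turns and the time $t$ from that point. The Jacobian is $G_k(\sigma)e^{-\gamma t}$ and the density is $e^{\gamma t}P_k(\sigma)$, so $dQ=P_k(\sigma)G_k(\sigma)\,d\sigma\,dt$.

Taylor's formula gives $X=\sigma-t^2U_k(\sigma,t)$, with $U_k$ smooth and $U_k(\sigma,0)=G_k(\sigma)/2$. In the variable $\tau=t\sqrt{U_k}$,

$$Q(f_{\rm in})=\int_{|\sigma|\le\sigma_0}P_k(\sigma)K_\varepsilon(\sigma)\,d\sigma,\qquad K_\varepsilon(\sigma)=\int\psi\Big(\frac{\sigma-\tau^2}{\varepsilon}\Big)\omega_k(\sigma,\tau)\,d\tau .$$

The weight $\omega_k=G_k(\sigma)\chi(Y/Y_0)\,\partial t/\partial\tau$ is bounded in $C^1$ uniformly in $k$, and $\omega_k(0,0)=\sqrt{2G_k(0)}$. We may replace it by its even part in $\tau$. Then

$$K_\varepsilon(\varepsilon\sigma)=\sqrt\varepsilon\int_{-\infty}^\sigma\psi(\xi)\,\frac{\omega_k\big(\varepsilon\sigma,\sqrt{\varepsilon(\sigma-\xi)}\big)}{\sqrt{\sigma-\xi}}\,d\xi .$$

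For large $\sigma\le\sigma_0/\varepsilon$, the $\xi$-derivative of the fraction on the support of $\psi$ is $O(\sigma^{-3/2}+\sqrt\varepsilon\,\sigma^{-1})=O(\sigma^{-3/2})$. Since $\int\psi=0$, it follows that

$$|K_\varepsilon(\varepsilon\sigma)|\le C\sqrt\varepsilon\,(1+|\sigma|)^{-3/2}.$$

Insert (20). The function $|\sigma|^{\nu-1}(1+|\sigma|)^{-3/2}$ is integrable, so dominated convergence gives, uniformly in $k$ as $\varepsilon\to0$,

$$Q(f_{\rm in})=\varepsilon^{\nu+1/2}\left[a_k\Lambda(\psi)+o(1)+O(\varepsilon^{1-\nu}r_k^{-\alpha})\right], \tag{21}$$

where $a_k=\hat a_k\sqrt{2G_k(0)}$ and

$$\Lambda(\psi)=\int J(\sigma)|\sigma|^{\nu-1}\int_{-\infty}^\sigma\frac{\psi(\xi)}{\sqrt{\sigma-\xi}}\,d\xi\,d\sigma .$$

*Step 3: the profile.* Restrict the outer integral to $\sigma<L$ and exchange the integrations. Uniformly for bounded $\xi\neq0$,

$$\int_\xi^L\frac{J(\sigma)|\sigma|^{\nu-1}}{\sqrt{\sigma-\xi}}\,d\sigma=c_L+S(\xi)+O(L^{\nu-3/2}). \tag{22}$$

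For $\nu<1/2$ this holds with $c_L=J_-L^{\nu-1/2}/(\nu-\frac12)$. Indeed, the complete integral equals

$$J_-\mathrm B(\tfrac12,\tfrac12-\nu)\,\xi^{\nu-1/2}\quad(\xi>0),\qquad\left[J_-\mathrm B(\nu,\tfrac12-\nu)+J_+\mathrm B(\nu,\tfrac12)\right]|\xi|^{\nu-1/2}\quad(\xi<0),$$

and the reflection formula for $\Gamma$ turns this into (18). With $J_\pm$ held fixed and $c_L$ subtracted, the limit as $L\to\infty$ is analytic in $0<\mathrm{Re}\,\nu<1$, $\nu\ne1/2$. So (22) also holds for $\nu>1/2$. For $\nu=1/2$ the integral is elementary, and (22) holds with $c_L=J_-\ln(4L)$. The constant $c_L$ integrates to zero against $\psi$. Therefore $\Lambda(\psi)=\int\psi S$.

*Step 4: the other velocities.* Let $\Theta(y)=1-\chi(y/(Y_0r_k))$ and $P_\Theta(x)=\int\Theta P\,dy$. We claim that $P_\Theta$ is Lipschitz, with constant $Cr_k^{-C}$, on $I_k=\{|x-x_k|<\sigma_0r_k\}$.

For $\Psi\in C_c^\infty(I_k)$, the function $g=\Psi(x)\Theta(y)/y$ vanishes on the lines $x=\pm1$ and at the equilibria. Its derivative

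$$b\cdot\nabla g=\Psi'\Theta+\Psi F\,(\Theta/y)'$$

is bounded, and it is $Q$-integrable by Lemma 3(c). By (6), $Q(b\cdot\nabla g)=0$. Thus, in the sense of distributions on $I_k$,

$$P_\Theta'(x)=\int F\,(\Theta/y)'\,P\,dy,\qquad|F\,(\Theta/y)'|\le Cr_k^{-2}. \tag{23}$$

The same holds for $\tilde\Theta(y)=\Theta(2y)$. By Lemma 3(c), both $P_{\tilde\Theta}$ and its derivative have $L^1(I_k)$ norm at most $Cr_k^{-C}$. Hence $\sup_{I_k}P_{\tilde\Theta}\le Cr_k^{-C}$. Since $\tilde\Theta=1$ on the support of $\Theta$, (23) gives $|P_\Theta'|\le Cr_k^{-2}P_{\tilde\Theta}$, which proves the claim. Using $\int\psi=0$ again,

$$|Q(f_{\rm out})|\le Ch^2r_k^{-C}. \tag{24}$$

*Step 5: positive noise intensity.* Theorem 1 with $M=Ch^{-3}$ compares $\mu/D$ with $Q$, with error $CD^\kappa h^{-C}$. We have $h\le\varepsilon\le h^{1-\theta}$. After division by $\varepsilon^{\nu+1/2}$, this error and the explicit errors in (21) and (24) total at most

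$$Ch^{\kappa/\theta-C}+Ch^{(1-\theta)(1-\nu)-C\theta}.$$

Both exponents are positive when $\theta$ is small. This proves (19). ∎

We can now count peaks. We say that a density $p$ *has a peak in an interval* if, for every version of $p$, the interval contains points $x'<x''<x'''$ with $p(x'')>\max\{p(x'),p(x''')\}$. Let $N(p)$ be the supremum of the number of disjoint intervals containing peaks. This definition requires no regularity and is unaffected by null sets. If $p$ is continuous, each such interval contains a local maximum in its interior. Thus a unimodal density has $N=1$ and a bimodal one has $N=2$.

**Theorem 3.** *Let $0<\alpha<2$, $|\beta|\le1$ and $0<\gamma<2\sqrt2$. There are $c,\theta,D_0>0$ such that for $0<D<D_0$,*

$$N(p_D)\ge c\ln(1/D). \tag{25}$$

*More precisely, for every $1\le k\le\lceil c\ln(1/D)\rceil$:*

*(a) if $J_-+J_+\cos\pi\nu>0$, then $p_D$ has a peak within $2D^\theta$ of $x_k$;*

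*(b) if $J_++J_-\cos\pi\nu>0$, then $p_D$ has a peak within $2D^\theta$ of $-x_k$.*

*At least one of the two conditions always holds. Both hold if $\beta=0$ or if $\gamma\ge1/\sqrt2$.*

*Proof.* The two expressions have sum $(J_++J_-)(1+\cos\pi\nu)>0$, so at least one is positive. They are equal when $\beta=0$. Both are positive when $\nu\le1/2$. The reflection $(x,y,\beta)\mapsto(-x,-y,-\beta)$ exchanges the wells and exchanges $J_\pm$, so it suffices to prove (a).

If $\nu\le1/2$, then $S(\xi)\to+\infty$ as $\xi\to0$. If $\nu>1/2$, then $\Gamma(\frac12-\nu)<0$, so under the condition in (a) the function $S$ is continuous, vanishes at $0$ and is negative elsewhere. In both cases we can choose a smooth probability density $\phi$, supported in a sufficiently small neighbourhood of $0$ inside $(-1/2,1/2)$, such that

$$\psi_\pm(\xi)=\phi(\xi)-\phi(\xi\mp1)\qquad\text{satisfy}\qquad\int\psi_\pm S>0 .$$

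Apply Theorem 2 to $\psi_\pm$ with $h=D^\theta$. For small $D$ and every $k$ with $r_k\ge h^\theta$, the weighted average of $p_D$ around $x_k$ exceeds those around $x_k-h$ and $x_k+h$. The three weights have disjoint supports. Every version of $p_D$ takes a value at least the average on the middle support, and a value at most the average on each outer support. Hence there is a peak in $[x_k-2h,x_k+2h]$.

By (17), the condition $r_k\ge D^{\theta^2}$ holds for all $k\le\lceil c\ln(1/D)\rceil$ when $c$ and $D$ are small. The decrease of energy gives $r_{k+2}<r_k$, and $r_{k+2}/r_k\to\varrho^2<1$. So for $l>k$ the distance $|x_k-x_l|$ is at least a fixed multiple of $r_k\ge h^\theta$, which exceeds $4h$ for small $D$. The intervals are therefore disjoint, and (25) follows. ∎

The profile (18) describes two kinds of peak. For $\gamma<1/\sqrt2$ they are finite cusps. For $\gamma\ge1/\sqrt2$ they are infinite spikes, logarithmic at the threshold. When $\gamma>1/\sqrt2$, dividing (19) by $h$ shows that each peak rises at least $cD^{1-\theta(1/2-\nu)}$ above nearby values on both sides. This is much larger than the scale $D$ of the background.

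The damping $\gamma=0.75$ used in [1] gives $\nu\approx0.48$ and $\varrho\approx0.42$. It lies in the spike regime, so the peaks occur in both wells for every $\alpha<2$ and every $\beta$. In contrast, for $\alpha=2$ the stationary position density is proportional to $e^{-\gamma V(x)/D}$ and has exactly two peaks for every $D$.

## V. Conclusions

We have shown that the unimodal and bimodal phases do not exhaust the behavior of the bistable Duffing system under Lévy noise. Whenever the wells are underdamped, the stationary position density has at least $c\ln(1/D)$ peaks for small $D$. The intensity axis therefore cannot be divided into finitely many phases, each with a fixed finite number of peaks. This includes symmetric noise, for which [1] observed only bimodal densities. The limiting positions of the peaks and their exponent $\nu-1/2$ are set by the damping alone. The stability index and the skewness enter only through the amplitudes.

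The result is asymptotic and does not contradict the simulations of [1] at moderate intensities. We have not estimated $D_0$, and the mass near any fixed turning point is only of order $D$. Our constants are also not uniform as $\alpha\to1$ with $\beta\ne0$, where the drift $a_0$ in (2) diverges and where [1] found its unimodal region. We have not proved an upper bound on the number of peaks, or determined that number for $\gamma\ge2\sqrt2$, where the spirals disappear.
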